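\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title[Sparse plane curves and lines: the role of the support]{Real intersection points of a sparse plane curve with a line: sharp bounds in terms of the support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a real bivariate polynomial with $t$ monomials, $h$ of which lie on the boundary of its two-dimensional Newton polygon. We prove that a real line not contained in the curve $f=0$ meets it in at most $6t-4-h$ real points. This refines the bound $6t-7$ of Bihan and El Hilany, and it is attained for all $3\le h\le t$. It follows from an optimal rule of signs. We also show that for almost all supports of degree at least a fixed power of $t$, the maximum over all coefficients and all lines is $(2+o(1))\,t$.
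\end{abstract}
\maketitle

\section{Introduction}

Descartes' rule of signs bounds the number of real roots of a univariate polynomial without reference to its degree. For systems, bounds depending only on the number of monomials are due to Khovanskii~\cite{Kho} and to Bihan and Sottile~\cite{BS}, and rules of signs can be found in~\cite{BDF,B}. Sharp results remain scarce. A test case is a bivariate system made of a trinomial and a polynomial with $t$ terms. Li, Rojas and Wang~\cite{LRW} bounded its number of non-degenerate positive solutions by $2^t-2$. Koiran, Portier and Tavenas~\cite{KPT} obtained a cubic bound, which El Hilany and Tavenas~\cite{ET} have since refined. When the trinomial defines a line, Avenda\~no~\cite{A} proved that the number of real solutions is either infinite or at most $6t-4$. Bihan and El Hilany~\cite{BE} lowered this to $6t-7$ for $t\ge3$, and showed that their bound is attained for $t=3$.

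The last two bounds see only the cardinality of the support. The present paper studies the effect of its shape. As in~\cite{A,BE}, intersection points are counted with multiplicities, except that points on the coordinate axes are counted once.

\begin{theorem}\label{T:main}
Let $f\in\R[x,y]$ have $t$ non-zero terms and a two-dimensional Newton polygon. Let $h$ be the number of exponents of $f$ on the boundary of this polygon. A real line not contained in the curve $f=0$ meets it in at most $6t-4-h$ real points.
\end{theorem}

As $h\ge3$, this bound is at most $6t-7$. It is strictly smaller unless the support consists of the vertices of a triangle and points interior to it. For a support in convex position it equals $5t-4$. For a collinear support with $t\ge2$ the sharp bound is $4t-2$, see Remark~\ref{R:collinear}.

\begin{theorem}\label{T:optimal}
For all $3\le h\le t$ there is a real polynomial with $t$ terms, whose Newton polygon has $h$ vertices, and whose zero set meets the line $x+y=1$ in exactly $6t-4-h$ distinct real points.
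\end{theorem}

Theorem~\ref{T:main} comes from a rule of signs. Say that $(a',b')$ \emph{dominates} $(a,b)$ if $a'>a$ and $b'>b$. A point of a support is \emph{minimal} if it dominates no other point of it.

\begin{theorem}\label{T:rule}
Let $g(x)=\sum_{i=1}^t c_ix^{a_i}(1-x)^{b_i}$ be non-zero, where the $c_i$ are non-zero reals and the $(a_i,b_i)\in\Z^2$ are distinct. Suppose that $m$ exponents are minimal. Let $v$ be the number of sign changes of their coefficients, listed by increasing $a_i-b_i$. Then $g$ has at most
$$v+2(t-m)$$
roots in $]0,1[$, counted with multiplicities. For all $1\le m\le t$, and all choices of signs for the minimal and the other terms in which both signs occur, the bound is attained by some $g$.
\end{theorem}

For most supports even the leading coefficient $6$ can be lowered. For a finite set $A\subset\Z_{\ge0}^2$, let $M(A)$ be the maximal number of real intersection points of a curve supported on $A$ with a real line that it does not contain.

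\begin{theorem}\label{T:random}
Let $A$ consist of $t$ independent uniformly distributed points of $\{0,\dots,D\}^2$. Then
$$|M(A)-2t|\le t^{12/13}$$
with probability tending to $1$ as $t\to\infty$, uniformly in $D\ge t^{50}$.
\end{theorem}

Here the coefficients and the line are chosen after the support, in the worst possible way. This differs from the random fewnomials of~\cite{BET,SZ}, whose coefficients are random. The exponents $12/13$ and $50$ have not been optimized. We do not know whether the upper bound in Theorem~\ref{T:random} holds for all $D$, and we do not determine $M(A)$ for every individual support.

To prove Theorem~\ref{T:rule}, we follow paths of constant sign among the coefficients of $f/(1-x-y)$. Signs of such quotients were used for degree estimates by D'Angelo, Kos and Riehl~\cite{DKR} and by Lebl and Peters~\cite{LP}. Our argument refines the count of sign variations in~\cite{A}. The fact that $2t-2$ roots force $m=1$ is contained in~\cite[Proposition~2.5]{BE}. The curves of Theorem~\ref{T:optimal} are built from tangent lines to the amoeba of the line, in the spirit of~\cite{V}. For Theorem~\ref{T:random} we eliminate terms by Rolle's theorem as in~\cite{LRW,KPT}, and show that few terms can be large on two distant parts of the line.

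\section{Preliminary results}\label{S:prelim}

Let $f=\sum_{i=1}^tc_ix^{a_i}y^{b_i}$. On a line through the origin or parallel to an axis, $f$ restricts to a univariate polynomial with at most $t$ terms, which gives at most $2t-1$ points. Any other line becomes $x+y=1$ after scaling the coordinates, and this does not change the support. So we study
$$g(x)=f(x,1-x)=\sum_i T_i(x),\qquad T_i(x)=c_ix^{a_i}(1-x)^{b_i},$$
on the intervals $I_1=\,]0,1[$, $I_2=\,]-\infty,0[$ and $I_3=\,]1,+\infty[$. Negative exponents are allowed. We put $z_i=(a_i,b_i)$ and write $p\prec q$ if $z_q$ dominates $z_p$.

Set $d_i=-a_i-b_i$, and view $a,b,d$ as linear forms on the plane of exponents. The substitution $x\mapsto1-x$ exchanges $a$ and $b$. The substitution $x\mapsto1/x$ turns $T_i$ into $\pm c_ix^{d_i}(1-x)^{b_i}$, so it exchanges $a$ and $d$. Thus the six homographies permuting $0,1,\infty$ permute $a,b,d$ and preserve the numbers $|c_i|$. A statement about $I_1$ and $(a,b)$ therefore applies to $I_2$ and $(a,d)$, and to $I_3$ and $(d,b)$.

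Call a word in the letters $1,\dots,t$ \emph{nested} if $p\prec q$ whenever a letter $q\ne p$ stands between two occurrences of $p$. The next lemma is a variant of the classical bound for Davenport--Schinzel sequences of order two~\cite{DS}.

\begin{lemma}\label{L:word}
Suppose that a nested word has $s$ distinct letters, $r$ of which stand somewhere between two occurrences of another letter. Then it has at most $s-1+r$ changes of letter.
\end{lemma}

\begin{proof}
Merge equal adjacent letters. Consider an occurrence of a letter $p$ which is not the first one, and let $q$ be the letter just before it. Then $q$ stands between two occurrences of $p$, so $p\prec q$. The letter $q$ cannot occur later, as this would give $q\prec p$. Hence every repeated occurrence immediately follows the last occurrence of one of the $r$ letters. The length is therefore at most $s+r$.
\end{proof}

\begin{proposition}\label{P:word}
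If $g\ne0$ has $n$ roots in $I_1$, counted with multiplicities, then there is a nested word $i_0\cdots i_n$ such that
\begin{enumerate}
\item the signs of $c_{i_0},\dots,c_{i_n}$ alternate;
\item if $p$ occurs before $q\ne p$, then $a_p<a_q$ or $b_p>b_q$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $z\in\Z^2$ let $N_i(z)$ be the number of paths from $z_i$ to $z$ with steps $(1,0)$ and $(0,1)$, and put $U(z)=\sum_ic_iN_i(z)$. Then
\begin{equation}\label{E:rec}
U(a,b)=U(a-1,b)+U(a,b-1)+c(a,b),
\end{equation}
where $c(z_i)=c_i$ and $c$ vanishes off the support. Fix $N\ge\max_i(a_i+b_i)$. Multiplying $T_i$ by $(x+(1-x))^{N-a_i-b_i}$ gives
$$g(x)=\sum_{a+b=N}U(a,b)\,x^a(1-x)^b.$$
By Descartes' rule in the variable $x/(1-x)$, there are points $w_0,\dots,w_n$ of level $a+b=N$, with increasing first coordinates, at which $U$ takes non-zero values of alternating signs.

For each $(a,b)$ with $U(a,b)\ne0$, choose once and for all one of its predecessors $(a-1,b)$ and $(a,b-1)$ at which $U$ has the same sign, if there is one. Following these choices from $w_k$ gives a path. It is finite because $U$ vanishes at low levels. By~\eqref{E:rec}, its last point is an exponent $z_{i_k}$, and $c_{i_k}$ has the sign of $U(w_k)$. This gives (1).

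Two paths which meet coincide from then on, so paths with different last points are disjoint. Each step lowers the first coordinate by $0$ or $1$. Hence two such paths keep their initial order at every level that both reach.

Let $p$ occur before $q\ne p$. If $a_p+b_p\le a_q+b_q$, the path to $z_p$ crosses the level of $z_q$ at a point with first coordinate less than $a_q$, so $a_p<a_q$. Otherwise the path to $z_q$ crosses the level of $z_p$ at a point with second coordinate less than $b_p$, so $b_q<b_p$. This gives (2).

Finally let $q\ne p$ stand between two occurrences of $p$. The path to $z_q$ runs strictly between two paths ending at $z_p$, so it stops above the level of $z_p$. These two paths then cross the level of $z_q$ on either side of $z_q$. This gives $a_p<a_q$ and $b_p<b_q$.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}

We first prove the bound of Theorem~\ref{T:rule}. Take the word of Proposition~\ref{P:word}. Among its non-minimal letters choose one, say $p$, with $a_p+b_p$ largest. No letter of the word dominates $p$, so the occurrences of $p$ are consecutive. Deleting them removes at most two sign changes and leaves a nested word. After at most $t-m$ such deletions, only minimal letters remain.

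If $p$ and $q$ are minimal and $a_p-b_p\le a_q-b_q$, then $a_p\le a_q$ and $b_p\ge b_q$. By Proposition~\ref{P:word}(2), $q$ does not occur before $p$ unless $q=p$. So the remaining word has at most $v$ sign changes, and $n\le v+2(t-m)$.

We turn to Theorem~\ref{T:main}. Let $n_k$ be the number of roots of $g$ in $I_k$, and let $m_k$ be the number of exponents which are minimal for the two forms attached to $I_k$. Since $v\le m-1$, we have
\begin{equation}\label{E:nk}
n_k\le2t-1-m_k,\qquad k=1,2,3.
\end{equation}

\begin{lemma}\label{L:boundary}
We have $m_1+m_2+m_3\ge h+3$.
\end{lemma}

\begin{proof}
As $a+b+d=0$, the three closed cones spanned by two of these forms cover the dual plane. If an exponent minimizes over the support a non-zero form in one of these cones, then it is minimal for the corresponding interval.

Let $z$ be a boundary exponent, and let $\nu(z)$ be the number of forms among $a,b,d$ which it minimizes. Then $\nu(z)\le2$, since the support is not a point. The exponent $z$ minimizes some non-zero form, each of $a,b,d$ lies in two cones, and any two of them together meet all three cones. So $z$ is minimal for at least $1+\nu(z)$ intervals. Each of $a,b,d$ attains its minimum at a boundary exponent, so $\sum_z\nu(z)\ge3$.
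\end{proof}

By~\eqref{E:nk} and Lemma~\ref{L:boundary} we get $n_1+n_2+n_3\le6t-6-h$. The points $x=0$ and $x=1$ add at most two. The lines set aside in Section~\ref{S:prelim} give at most $2t-1\le 6t-4-h$ points. This proves Theorem~\ref{T:main}.

\begin{remark}\label{R:collinear}
If the support is collinear and $t\ge2$, two opposite non-zero forms are constant on it. Hence two of the $m_k$ equal $t$, and~\eqref{E:nk} gives at most $4t-2$ points. This number is attained by $xy\prod_{j=1}^{t-1}(x^2y^2-\varepsilon_j^2)$ with distinct $\varepsilon_j\in\,]0,1/4[$.
\end{remark}

\section{Optimality}

We begin with the last assertion of Theorem~\ref{T:rule}. Since Descartes' rule is sharp, there is a polynomial $g=\sum_{j=0}^{m-1}c_jx^j(1-x)^{m-1-j}$ with the prescribed signs which changes sign $v$ times in $I_1$. We add the other terms one at a time. To add a term of sign $\epsilon$, take a rational $s\in I_1$ with $\epsilon g(s)<0$ and add
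$$2\epsilon\,|g(s)|\,\Bigl(\frac xs\Bigr)^{Ns}\Bigl(\frac{1-x}{1-s}\Bigr)^{N(1-s)},\qquad N,\,Ns\in\Z.$$
As $N\to\infty$, this term tends to $0$ at every point of $I_1$ other than $s$. So for large $N$ the sum has two more sign changes, and the new exponent dominates all previous ones. A suitable $s$ exists as soon as $g$ takes both signs. If $v=0$, we start with a term whose sign is opposite to that of $g$.

We now prove Theorem~\ref{T:optimal}. Put $\gamma(x)=(\log|x|,\log|1-x|)$. The curves $\gamma(I_2)$ and $\gamma(I_3)$ are the boundaries of the disjoint regions
$$C_2=\{(X,Y): e^Y>1+e^X\},\qquad C_3=\{(X,Y): e^X>1+e^Y\}.$$
Given affine functions $L_i=w_i+\alpha_iX+\beta_iY$ for $1\le i\le t$, say that $L_i$ \emph{leads} at a point of the plane if it is larger there than all the others. It leads at $x\in\R$ if it leads at $\gamma(x)$.

\begin{lemma}\label{L:lead}
Suppose that each $I_k$ contains a monotone sequence of $n_k+1$ points at which there is a leader, and that within each sequence no function leads at both an even and an odd position. Then for large $N$ there is a sum $g=\sum_iT_i$, with integer exponents $z_i=N(\alpha_i,\beta_i)+O(1)$, which has at least $n_k$ distinct roots in $I_k$ for each $k$.
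\end{lemma}

\begin{proof}
Take $|c_i|=e^{Nw_i}$. Then $\frac1N\log|T_i(x)|\to L_i(\gamma(x))$, so at each chosen point $g$ eventually has the sign of the term of the leader. The signs of $T_i$ on $I_1,I_2,I_3$ are those of $c_i$, $(-1)^{a_i}c_i$ and $(-1)^{b_i}c_i$. They can be prescribed independently, and we choose them so that the signs of $g$ alternate along each sequence.
\end{proof}

For $s\ne0,1$ set
$$E(s)=s\log|s|+(1-s)\log|1-s|,\qquad\lambda_s=sX+(1-s)Y-E(s).$$
The function $\lambda_s\circ\gamma$ vanishes at $s$ and has derivative $(s-x)/(x(1-x))$. So it is negative on $I_1\setminus\{s\}$ if $s\in I_1$, and positive on $I_3\setminus\{s\}$ if $s\in I_3$.

Let $\mu=t-h+1$ and $\nu=h-2$. We construct $t$ affine functions $P$, $Q_1,\dots,Q_\mu$, $R_1,\dots,R_\nu$, starting with $P=0$ and $R_1=\lambda_{3/4}$. Note that $R_1\circ\gamma>0$ on $[2,+\infty[$.

\subsection*{The functions $Q_i$}
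Let $\Psi(s)=(E(s)-E(3/4))/(s-3/4)$. Since $E$ is strictly convex on $I_1$, the function $\Psi$ increases on $]0,3/4[$, and $\Psi(1/4)=0$. On $[2,+\infty[$ it is continuous and positive, and it tends to $0$ at infinity. Choose distinct numbers $s_1,\dots,s_\mu$ slightly larger than $1/4$. There are $\sigma_i>2$ with $\Psi(\sigma_i)=\Psi(s_i)$. They are distinct, and $\sigma_i\to+\infty$ as $s_i\to1/4$.

Write $3/4=\tau_is_i+(1-\tau_i)\sigma_i$ with $0<\tau_i<1$. The points of the graph of $E$ above $s_i$, $3/4$ and $\sigma_i$ are collinear, so we may define
$$Q_i=\tau_i\lambda_{s_i}=R_1-(1-\tau_i)\lambda_{\sigma_i}.$$
At $\gamma(s_i)$ the functions $Q_i$ and $P$ are equal and exceed all the others. At $\gamma(\sigma_i)$ the same holds for $Q_i$ and $R_1$. Hence $Q_i$ leads on the open segment joining these two points.

As $s_i\to1/4$, the point of this segment with $X=0$ tends to $(0,\log3)\in C_2$. Both ends of the segment lie outside the closure of $C_2$. So for $s_i$ close to $1/4$, the function $Q_i$ leads at a point of $]-1,0[$ and at a point of $]-\infty,-1[$. We fix such $s_i$, and a number $\Omega$ larger than all the $\sigma_i$ and than the absolute values of all these points.

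\subsection*{The functions $R_j$}
Choose $3/4=r_1<\dots<r_\nu<1$. For small $\kappa>0$ put
$$M_j=1+\kappa\log(4r_j/3),\qquad\rho_j=r_j/M_j,\qquad R_j=M_j\lambda_{\rho_j}.$$
This does not change $R_1$. For $x\ge2$ and $3/4\le s<1$ we have
$$\frac{\partial}{\partial s}\lambda_s(\gamma(x))=\log\frac x{x-1}-\log\frac s{1-s}\le\log\frac23<0.$$
So for small $\kappa$ and $j\ge2$ we have $R_j<R_1$ on $\gamma([2,\Omega])$. Moreover the $\rho_j$ and the $s_i$ are distinct points of $I_1$. Thus what was said about the $Q_i$ remains true in the presence of all the $R_j$.

At $\gamma(\rho_j)$ the functions $R_j$ and $P$ are equal and exceed all the others. Consider the ray from this point with direction $(1-\kappa/r_j,1)$. The slope of $R_l$ along it is
$$1+\kappa\bigl(\log(4r_l/3)-r_l/r_j\bigr),$$
which is largest exactly for $l=j$. As $\kappa\to0$, these slopes tend to $1$, while those of $P$ and $Q_i$ tend to $0$ and $\tau_i<1$. So for small $\kappa$ the function $R_j$ leads on the open ray.

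The limiting ray lies on the line $X-Y=\log(r_j/(1-r_j))$, and $r_j/(1-r_j)\ge3$. Hence for small $\kappa$ the points of the ray with $X=\log2$ and $X=\log\Omega$ belong to $C_3$. The ray starts outside the closure of $C_3$, and it eventually lies in $C_2$. It follows that $R_j$ leads at some point of each of the intervals $]1,2[$, $]\Omega,+\infty[$ and $]-\infty,-\Omega[$.

\subsection*{The count}
The function $P$ leads near $0$, near $1$, and at all points of $I_1$ other than the $s_i$ and the $\rho_j$. The function $R_1$ leads at all points of $[2,\Omega]$ other than the $\sigma_i$. Now add a small $\varepsilon>0$ to each $R_j$, and $2\varepsilon$ to each $Q_i$. Any finite number of the leads found so far persist. In addition, $Q_i$ leads at $s_i$ and $\sigma_i$, and $R_j$ leads at $\rho_j$. We obtain the following sequences of leaders.
\begin{itemize}
\item On $I_1$: the $\mu+\nu$ functions $Q_i$ and $R_j$, with $P$ before, between and after them. This gives $n_1=2\mu+2\nu$.
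\item On $I_2$, starting from $0$: first $P$, then all the $Q_i$, then all the $Q_i$ again, then all the $R_j$.
\item On $I_3$, starting from $1$: first $P$, then all the $R_j$ with $j\ge2$, then all the $Q_i$ with $R_1$ before, between and after them, then again all the $R_j$ with $j\ge2$.
\end{itemize}
The difference of two of our functions, composed with $\gamma$, has at most one critical point. So it changes sign at most twice on each $I_k$, and each repeated list above comes in reverse order the second time. After merging the two equal adjacent leaders on $I_2$, the parity condition of Lemma~\ref{L:lead} holds, with $n_2=2\mu+\nu-1$ and $n_3=2\mu+2\nu-1$. Thus
$$n_1+n_2+n_3=6\mu+5\nu-2=6t-6-h.$$
Each function leads somewhere, so the linear parts are distinct. Lemma~\ref{L:lead}, followed by multiplication by a high power of $xy$, gives a polynomial $f$ with $t$ terms and at least $6t-4-h$ distinct real zeros on the line.

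In the convex hull of the linear parts $(\alpha,\beta)$, the point of $P$ is a vertex because it alone minimizes $\alpha+\beta$. The point of each $R_j$ is a vertex by the comparison of slopes above. The point of some $Q_i$ is a vertex, since these are the only points with $\alpha<\beta$. So for large $N$ the Newton polygon of $f$ has at least $h$ vertices. Theorem~\ref{T:main} forces it to have exactly $h$ vertices, and $f$ to have exactly $6t-4-h$ real zeros on the line. This proves Theorem~\ref{T:optimal}.

\section{Proof of Theorem~\ref{T:random}}

Throughout, $t$ is large, $D\ge t^{50}$, and implied constants are absolute. Put
$$\eta=t^{-5},\quad\delta=t^{-5/6},\quad K=\lceil t^{1/4}\rceil,\quad\theta=\frac{\delta}{4\log(2/\delta)},\quad\Lambda=\sqrt D.$$
On $I_1$ we also use the coordinate $u=\log(x/(1-x))$ and the derivation $\partial=d/du=x(1-x)\,d/dx$. Distances in $u$ are at least four times those in $x$. We have
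$$\partial\log|T_i|=\ell_i,\qquad\ell_i(x)=a_i(1-x)-b_ix.$$
If $p\prec q$, then $\ell_q-\ell_p$ changes sign from $+$ to $-$ at a point $\xi_{pq}=\xi_{qp}$ of $I_1$, which we call a \emph{critical point}. If $z_p\ne z_q$ and neither dominates the other, then $\ell_q-\ell_p$ has no zero in $I_1$.

\begin{lemma}\label{L:random}
With probability tending to $1$ the following statements hold, the first three for all permutations of $a,b,d$.
\begin{enumerate}
\item We have $|a_p-a_q|\ge\eta D$ for $p\ne q$. The critical points of distinct pairs are at least $100\eta$ apart.
\item For $\vartheta\in\{\theta,1\}$, any set of exponents on which $a$ and $a+\vartheta b$ increase together has $O(\sqrt{t/\vartheta}\,\log t)$ elements.
\item For all $j\in\Z$ and $1\le k\le K$, there are $O(t^2\delta/K^2)$ pairs $p\prec q$ with $\lfloor Ka_p/D\rfloor=j$ and $|\xi_{pq}-k\delta/K|\le2\delta/K$.
\item Some exponent is dominated by all but $O(t^{2/3})$ of the others.
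\end{enumerate}
\end{lemma}

\begin{proof}
A random exponent lies in a given convex subset of $[0,D]^2$ of area $\sigma D^2$ with probability $O(\sigma+1/D)$. Given one of $z_p,z_q$, the condition that $\xi_{pq}$ exists and lies in a given interval of length $w$ confines the other to a strip of width $O(wD)$. So (1) fails with probability $O(t^4\eta)$.

For (2), cut the ranges of $a$ and $a+\vartheta b$ into $n=\lceil\sqrt{t/\vartheta}\,\rceil$ equal parts. The $n^2\le t^2$ resulting cells have area $O(D^2/t)$. By Chernoff's bound, with probability tending to $1$ each contains $O(\log t)$ exponents. A set as in (2) meets at most $2n$ cells.

In (3), the expected number of pairs is at most $m=Ct^2\delta/K^2$, which has order $t^{2/3}$. Disjoint pairs are independent, so the variance is $O(m(1+t\delta/K))=O(m)$. By Chebyshev's inequality the number exceeds $2m$ with probability $O(t^{-2/3})$. There are only $O(K^2)=O(t^{1/2})$ relevant choices of $(j,k)$.

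For (4), with probability tending to $1$ some exponent lies in $[0,Dt^{-1/3}]^2$, and only $O(t^{2/3})$ exponents have a coordinate at most $Dt^{-1/3}$.
\end{proof}

Fix a support with these properties. If $p\prec q$, then $\ell_q-\ell_p$ is the difference of $(a_q-a_p)(1-x)$ and $(b_q-b_p)x$. The larger of these is at least $\eta D/2$, and the logarithm of their ratio is, up to sign, the $u$-distance from $x$ to $\xi_{pq}$. If $p$ and $q$ are not comparable, then $|\ell_q-\ell_p|\ge\eta D$. Hence for all $p\ne q$,
\begin{equation}\label{E:gap}
|\ell_p-\ell_q|\ge\eta^2D/4\quad\text{on $I_1$, except at $u$-distance less than $\eta$ from $\xi_{pq}$.}
\end{equation}

\subsection*{The lower bound}
Let $z_p$ be as in Lemma~\ref{L:random}(4) and put $c_p=1$. For each $q\succ p$ choose $c_q<0$ so that $|T_q/T_p|=2$ at $\xi_{pq}$. Take the other coefficients very small. By~\eqref{E:gap} we have $|T_q/T_p|<1/t$ at $u$-distance at least $2\eta$ from $\xi_{pq}$. So $g$ is negative at each $\xi_{pq}$, and positive at $u$-distance $2\eta$ on both sides of it. Therefore $M(A)\ge2t-O(t^{2/3})$.

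\subsection*{Counting roots by active terms}
Now let the coefficients be arbitrary, and discard the zero terms. Say that $p$ is \emph{active} at $x$ if $|T_p(x)|\ge e^{-\Lambda}|T_q(x)|$ for all $q$. For an interval $J$, let $S_J$ be the set of indices active at some point of $J$. Call a point $y$ \emph{separating} if $\bigl|\log|T_p(y)/T_q(y)|\bigr|>\Lambda$ for all $p\ne q$. Such a point is not a root of $g$. We shall use the following observation several times.
\begin{itemize}
\item[$(*)$] If $\ell_p>\ell_q$ on $[x,x']\subset I_1$, if $p$ is active at $x$ and if $q$ is active at $x'$, then $[x,x']$ contains no separating point.
\end{itemize}
Indeed, $\log|T_p/T_q|$ increases on $[x,x']$ from at least $-\Lambda$ to at most $\Lambda$.

Consider an interval of $u$-length $\eta$ at $u$-distance at least $\eta$ from all critical points. By~\eqref{E:gap}, its non-separating points have $u$-measure at most $4t^2\Lambda/(\eta^2D)<\eta$, so it contains a separating point. A \emph{cut point} is a separating point at $u$-distance more than $20\eta$ from all critical points. By Lemma~\ref{L:random}(1), every subinterval of $I_1$ of length $100\eta$ contains a cut point.

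\begin{proposition}\label{P:active}
Let $J\subset I_1$ be an open interval each of whose ends is $0$, $1$ or a cut point. Let $r_J$ be the number of $q\in S_J$ for which there is $p\in S_J$ with $p\prec q$ and $\xi_{pq}\in J$. Then $g$ has at most $|S_J|-1+r_J$ roots in $J$, counted with multiplicities.
\end{proposition}

\begin{proof}
\emph{Step 1: blocks.} Let $\xi_{pq}\in J$ and $\psi=\log|T_q/T_p|$. The function $\partial^2\psi$ is a constant multiple of $x(1-x)$. So it varies by a factor less than $2$ within $u$-distance $20\eta$ of $\xi_{pq}$. At $\xi_{pq}$ its absolute value is $(|a_q-a_p|^{-1}+|b_q-b_p|^{-1})^{-1}$. Hence, within that distance,
\begin{equation}\label{E:second}
|\partial^2\psi|\ge\eta D/4.
\end{equation}
By Taylor's formula, the values of $\psi$ at $u$-distances from $\xi_{pq}$ in $[\eta,2\eta]$ and in $[10\eta,20\eta]$ lie in two disjoint intervals. One of these avoids $0$. So we can choose a separating point on each side of $\xi_{pq}$, at $u$-distance between $\eta$ and $20\eta$, such that $\psi$ has the same sign at both. These points, for all $\xi_{pq}\in J$, cut $J$ into open intervals which we call \emph{blocks}. Each block contains at most one critical point, and is at $u$-distance at least $\eta$ from all the others.

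\emph{Step 2: roots in a block.} Call a block $B$ \emph{special} if it contains $\xi_{pq}$ for some $p,q\in S_B$. We show that $B$ contains at most $|S_B|$ roots if it is special, and at most $|S_B|-1$ otherwise.

Let $H=\sum_{i\notin S_B}T_i$ and $\Sigma=\sum_{i\in S_B}|T_i|$. On $B$ we have
$$g=\sum_{i\in S_B}F_i,\qquad F_i=T_i+|T_i|\,H/\Sigma.$$
The terms of $H$ are smaller than $e^{-\Lambda}\Sigma$ in absolute value, and $|\partial^mT_i|\le(4D)^m|T_i|$ for $m\le t+1$. So $H/\Sigma$ and its first $t+1$ derivatives are at most $e^{-\Lambda}D^{O(t)}\le e^{-\Lambda/2}$ in absolute value.

At a given point of $B$ put $\|\phi\|_r=\sum_{m=0}^r\eta^{3m}|\partial^m\phi|/m!$. These seminorms are submultiplicative, and $\|\partial\phi\|_{r-1}\le r\eta^{-3}\|\phi\|_r$. We eliminate the functions $F_j$ one at a time. We claim that after $k$ eliminations the remaining $F_i$ do not vanish on $B$ and satisfy, at every point of $B$,
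\begin{equation}\label{E:induction}
\partial\log|F_i|=\ell_i+\varepsilon_i,\qquad\|\varepsilon_i\|_{t-k}\le(k+1)\,t\,\eta^{-3}.
\end{equation}
For $k=0$ this follows from the estimate on $H/\Sigma$.

Choose a remaining index $j$, different from $p$ and $q$ if $B$ is special. Apply the operator $F\mapsto F_j\,\partial(F/F_j)$. By Rolle's theorem it lowers the number of roots of the sum by at most one. It kills $F_j$, and multiplies each other $F_i$ by $\ell_i-\ell_j+\varepsilon_i-\varepsilon_j$. Write this factor as $\omega(1+\phi)$, where the constant $\omega$ is the value of $\ell_i-\ell_j$ at the given point. The function $x(u)$ is holomorphic and bounded for $|\mathrm{Im}\,u|\le1$, so $\|\ell_i-\ell_j-\omega\|_{t}=O(\eta^3D)$. With~\eqref{E:gap} this gives
$$\|\phi\|_{t-k}\le\frac{O(\eta^3D)+2t^2\eta^{-3}}{\eta^2D/4}\le\frac12 .$$
So the factor does not vanish, and $\|\partial\log(1+\phi)\|_{t-k-1}\le t\eta^{-3}$. This proves~\eqref{E:induction} for $k+1$.

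If $B$ is not special, then $|S_B|-1$ eliminations leave a function without roots. If $B$ is special, then $|S_B|-2$ eliminations leave $F_p+F_q$. We have $|\partial(\varepsilon_q-\varepsilon_p)|\le2t^2\eta^{-6}<\eta D/4$, so $\partial^2\log|F_q/F_p|$ has no zero on $B$ by~\eqref{E:second}. Hence $F_p+F_q$ has at most two roots.

\emph{Step 3: a nested word.} For each block $B$, list $S_B$ by increasing value of $\ell_i$. The order is constant on $B$, except for the pair $p\prec q$ of a special block. These two letters are adjacent in the list, and we write $pqp$ in their place. Concatenate the lists from left to right. By Step 2, the number of roots in $J$ is at most the number of changes of letter. By Lemma~\ref{L:word}, it remains to prove that if $q\ne p$ stands between two occurrences of $p$, then $p\prec q$ and $\xi_{pq}\in J$.

Suppose not. Then on $J$ the function $\ell_q-\ell_p$ either has constant sign or changes sign from $-$ to $+$. Let $B$ be the block of this occurrence of $q$. If $\ell_q<\ell_p$ on $B$, the same holds on the part of $J$ to its left. The first $p$ then comes neither from $B$, by the ordering, nor from an earlier block, by $(*)$. If $\ell_q>\ell_p$ on $B$, the second $p$ is excluded in the same way.

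In the remaining case $q\prec p$ and $\xi_{pq}\in B$. The letter $p$ occurs at most once in the list of $B$, so it is active at a point of another block. There the function $\psi=\log|T_q/T_p|$ is at most $\Lambda$. It is convex in $u$ with its minimum at $\xi_{pq}$, so $\psi\le\Lambda$ at one end of $B$. This end is separating, hence $\psi<-\Lambda$ there. By Step 1 the same holds at the other end, and thus on all of $B$. This contradicts $q\in S_B$.
\end{proof}

\subsection*{The upper bound}
Choose cut points $y_k$ with $|y_k-k\delta/K|\le100\eta$ for $1\le k\le K$, and likewise near $1$. They divide $I_1$ into a \emph{middle} interval and $K$ \emph{short} intervals at each end. Divide $I_2$ and $I_3$ in the same way, using the homographies of Section~\ref{S:prelim}. As $r_J\le|S_J|$, Proposition~\ref{P:active} gives
\begin{equation}\label{E:total}
n_1+n_2+n_3\le\sum_{J\text{ middle}}2|S_J|+\sum_{J\text{ short}}|S_J|+\sum_{J\text{ short}}r_J.
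\end{equation}

We first bound the last sum. By symmetry it suffices to treat the short intervals $J_k=\,]y_{k-1},y_k[$, where $y_0=0$. Let $p\in S_{J_k}$ and $q\in S_{J_l}$ with $k<l$. By $(*)$ we have $\ell_q\ge\ell_p$ somewhere in $]0,2\delta[$, so
$$a_q\ge a_p-4\delta D\ge a_p-D/K.$$
Let $j_k$ be the largest value of $\lfloor Ka_p/D\rfloor$ for $p\in S_{J_1}\cup\dots\cup S_{J_k}$. For $k\ge2$, the values taken on $S_{J_k}$ lie between $j_{k-1}-1$ and $j_k$. All the values lie in a range of length $O(K)$. So there are only $O(K)$ pairs $(j,k)$ for which the value $j$ is taken on $S_{J_k}$. Lemma~\ref{L:random}(3) now gives
\begin{equation}\label{E:returns}
\sum_{J\text{ short}}r_J=O(t^2\delta/K)=O(t^{11/12}).
\end{equation}

Call an index \emph{exceptional} if it is active on two of $I_1,I_2,I_3$, and on one of them at a point of an interval other than the short ones at their common end in $\R P^1$. We claim that there are $O(\sqrt{t/\theta}\,\log t)$ exceptional indices. By symmetry it suffices to count those which are active both in $I_2$ and in $[\delta/2,1[$. Let $p,q$ be two of them, and suppose that $z_q-z_p=(\alpha,-\beta)$ with $0<\alpha\le\theta\beta$. With $w=\log|c_q/c_p|$ we have
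$$\log|T_q/T_p|=w+\alpha\log|x|-\beta\log|1-x|.$$
On $I_2$ this is at most $w$, so $w\ge-\Lambda$ because $q$ is active there. On $[\delta/2,1[$ it is at least
$$w-\theta\beta\log(2/\delta)+\beta\delta/2=w+\beta\delta/4\ge-\Lambda+\eta\delta D/4>\Lambda.$$
So $p$ is not active there, a contradiction. Hence $a$ and $a+\theta b$ increase together on our set, and the claim follows from Lemma~\ref{L:random}(2).

The first two sums in~\eqref{E:total} count the pairs $(p,J)$ with $p\in S_J$, with weight $2$ if $J$ is middle and weight $1$ if $J$ is short. For each index $p$ and each $I_k$, mark the leftmost such pair with $J\subset I_k$, if there is one. If $(p,J)$ is unmarked, then $p$ is active on both sides of the left end of $J$, which is a cut point. By $(*)$, the indices active on both sides of a given cut point are pairwise comparable for the domination order attached to $I_k$. So Lemma~\ref{L:random}(2) with $\vartheta=1$ bounds the number of unmarked pairs by $O(K\sqrt t\,\log t)$.

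A non-exceptional index has either at most one marked pair, or two marked pairs whose intervals are both short. In each case their total weight is at most $2$. For an exceptional index it is at most $6$. Together with~\eqref{E:total} and~\eqref{E:returns}, this gives
\begin{align*}
n_1+n_2+n_3&\le2t+O\bigl(\sqrt{t/\theta}\,\log t+K\sqrt t\,\log t+t^{11/12}\bigr)\\
&=2t+O\bigl(t^{11/12}\log^{3/2}t\bigr).
\end{align*}
The points $x=0$ and $x=1$ add at most two, and the lines set aside in Section~\ref{S:prelim} give at most $2t-1$ points. This proves Theorem~\ref{T:random}.

\end{document}
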